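\documentclass[12pt, reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\def\F{\mathbb{F}}
\def\CC{\mathbb{C}}
\def\Q{\mathcal{Q}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\Quad}{Quad}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}

\title{Quantum isomorphic distance-regular graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that non-isomorphic, quantum isomorphic, primitive
distance-regular graphs exist for every diameter $d\ge 2$. The examples
come from a polarity transformation in characteristic two. In
particular, the alternating forms graphs and the quadratic forms graphs
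over fields of even order are quantum isomorphic. Sets of
$2^{(1-o(1))\sqrt v}$ mutually quantum isomorphic strongly regular graphs
on $v=4^m$ vertices are obtained. These graphs are triply regular, and it
is proved that triply regular graphs with Hadamard parameters exist for
no other orders.
\end{abstract}

\maketitle

\section{Introduction}

A connected graph of diameter $d$ is \emph{distance-regular} if there are
numbers $c_i$, $a_i$, $b_i$ such that, whenever $x$ and $y$ are at
distance $i$, the vertex $y$ has $c_i$, $a_i$, $b_i$ neighbors at
distance $i-1$, $i$, $i+1$ from~$x$, respectively. These numbers are the
\emph{parameters} of the graph. The graph is \emph{primitive} if its
distance-$i$ graphs are connected for $1\le i\le d$. For $d=2$ we get the
strongly regular graphs $SRG(v,k,\lambda,\mu)$. Our general references
are \cite{BCN89} and~\cite{BvM22}.

Two graphs are \emph{quantum isomorphic} if two players who share
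entanglement, but cannot communicate, can convince a referee with
certainty that the graphs are isomorphic. An algebraic definition is
given in Section~\ref{sec2}. The notion is due to Atserias,
Man\v{c}inska, Roberson, \v{S}\'{a}mal, Severini and
Varvitsiotis~\cite{AMR19}, who also found the first non-isomorphic
examples. Its combinatorial meaning is explained by the following
consequence of the main theorem of~\cite{MR20}.

\begin{theorem}\label{planar}
If $\Gamma$ and $\Gamma'$ are quantum isomorphic, then every planar graph
has equally many homomorphisms to $\Gamma$ and to $\Gamma'$.
\end{theorem}

The converse holds for a weaker notion, in which the players may use
commuting operators on a space of infinite dimension. All quantum
isomorphisms constructed here are finite-dimensional.

For distance-regular graphs, quantum isomorphism lies between isomorphism
and equality of parameters, and few examples separate it from
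isomorphism. Schmidt~\cite{SS24} found the first strongly regular
examples, with parameters $SRG(120,63,30,36)$. Chan and
Martin~\cite{CM24} and Gromada~\cite{DG24} proved that any two Hadamard
graphs of the same order are quantum isomorphic in the weaker sense.
These graphs are bipartite and have diameter four. Two questions remain.
Are there examples of arbitrarily large diameter? Are there infinitely
many strongly regular examples? We know of no earlier example of diameter
greater than four, of no primitive one of diameter greater than two, and
of no published infinite family of diameter two. In this paper both
questions are answered in the affirmative.

The plan of the construction has a parallel in the work of Abreu, Funk,
Kr\v{c}adinac and Labbate on strongly regular
configurations~\cite{AFKL22}. They use a polarity to change part of the
incidence of a classical geometry, in the spirit of \cite{vDK05}
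and~\cite{JT09}. Regularity of the new graph needs no counting, because
an invertible incidence matrix conjugates its adjacency matrix to that of
a classical graph \cite[Theorem~2.3 and Section~3]{AFKL22}. We have two
similar steps, but change the incidence in a different way. The conjugating
matrix then has projections as entries, and is a quantum isomorphism.

In Section~\ref{sec2} we define the transformation and prove that it
preserves the quantum isomorphism class. Its rule for relabeling vertices
by quadratic forms was introduced for dual polar graphs by Qiao, Xia, Ge
and Koolen~\cite{QXGK26}. The projections are built from Pauli operators,
as in \cite{AMR19} and~\cite{SS24}. The transformation can be viewed as an
explicit form of the twisting by $2$-cocycles of Musto, Reutter and
Verdon~\cite{MRV19}.

Section~\ref{sec3} contains four families of examples for every even
prime power~$q$. Three have unbounded diameter. The first of them shows
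that Egawa's quadratic forms graphs~\cite{YE85}, known since 1985 to have
the parameters of the alternating forms graphs, are quantum isomorphic to
them. The fourth family consists of strongly regular graphs.

In Section~\ref{sec4} we turn to difference sets in elementary abelian
$2$-groups. They give quantum isomorphism classes containing
$2^{(1-o(1))\sqrt v}$ strongly regular graphs on $v$ vertices.

The families are collected in a table in Section~\ref{sec5}. There we
also solve the existence problem for triply regular graphs with Hadamard
parameters, one case of a classification problem going back to Cameron,
Goethals and Seidel~\cite{CGS78} and Jaeger~\cite{FJ92}.

\section{Definitions and the polarity transformation}\label{sec2}

We use the following characterization from~\cite{AMR19} as the
definition.

\begin{definition}\label{maindef}
A \emph{quantum isomorphism} from $\Gamma$ to $\Gamma'$ is a family of
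orthogonal projections $P_{xy}$, $x\in V(\Gamma)$, $y\in V(\Gamma')$, on a
non-zero Hilbert space of finite dimension such that
\begin{enumerate}
\item[(a)] $\sum_y P_{xy}=I$ for all $x$, and $\sum_x P_{xy}=I$ for all $y$;
\item[(b)] if $P_{xy}P_{x'y'}\neq 0$, then $x\sim x'$ holds in $\Gamma$ if
and only if $y\sim y'$ holds in $\Gamma'$.
\end{enumerate}
\end{definition}

Quantum isomorphisms are composed by the rule $\sum_y P_{xy}\otimes
P'_{yz}$, and being quantum isomorphic is an equivalence relation.
By~(a), the projections in any row or column are mutually orthogonal, so
the block matrix $P=(P_{xy})$ is unitary.

The next lemma is known~\cite{LMR20}. We prove it by a conjugation
argument like that of \cite[Theorem~2.3]{AFKL22}, with $P$ in the role of the
incidence matrix.

\begin{lemma}\label{transfer}
Let $P$ be a quantum isomorphism from a distance-regular graph $\Gamma$
to a graph $\Gamma'$. If $P_{xy}P_{x'y'}\neq 0$, then $d(x,x')=d(y,y')$.
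The graph $\Gamma'$ is distance-regular with the parameters of $\Gamma$.
\end{lemma}

\begin{proof}
Let $A$ and $A'$ be the adjacency matrices. By (a) and (b),
$$\sum_{x'}A_{xx'}P_{x'y'}=\sum_{x',y}A_{xx'}P_{xy}P_{x'y'}
=\sum_{x',y}A'_{yy'}P_{xy}P_{x'y'}=\sum_y P_{xy}A'_{yy'}.$$
Thus $(A\otimes I)P=P(A'\otimes I)$, and the same holds for $p(A)$ and
$p(A')$, where $p$ is any polynomial. Multiply the $(x,y')$-block of this
equation by $P_{xy}$ from the left and by $P_{x'y'}$ from the right. We
obtain
\begin{equation}\label{entries}
p(A)_{xx'}=p(A')_{yy'}\quad\text{whenever } P_{xy}P_{x'y'}\neq 0.
\end{equation}
Taking $p(t)=t^j$ for all $j\ge 0$ gives $d(x,x')=d(y,y')$.

For fixed $y,y'$ the products $P_{xy}P_{x'y'}$ sum to $I$, so one of them
is non-zero. The distance-$i$ matrix of $\Gamma$ is a polynomial
$p_i(A)$. By~\eqref{entries}, the distance-$i$ matrix of $\Gamma'$ is
$p_i(A')$. Since $P$ is invertible, the equations
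$$A\,p_i(A)=b_{i-1}p_{i-1}(A)+a_ip_i(A)+c_{i+1}p_{i+1}(A)$$
remain true for $A'$. They express that $\Gamma'$ is distance-regular
with the same parameters.
\end{proof}

From now on $q$ is a power of $2$. Let $E$ be a finite vector space over
$\F_q$ with a bilinear form~$\kappa$. A subspace $L$ is \emph{totally
singular} if $\kappa(w,w)=0$ for all $w\in L$. For such $L$, let
$\Q_\kappa(L)$ be the set of quadratic forms $f$ on $L$ with polar
form~$\kappa$, i.e.\ with
$$f(w+w')=f(w)+f(w')+\kappa(w,w')\quad\text{for all } w,w'\in L.$$
The set $\Q_0(L)$ consists of the squares of linear forms. The set
$\Q_\kappa(L)$ is a coset of $\Q_0(L)$: if $w_1,w_2,\ldots$ is a basis
of~$L$, it contains the form
$\sum t_iw_i\mapsto\sum_{i<j}t_it_j\kappa(w_i,w_j)$.

\begin{definition}\label{transformation}
Let $(L_i)$ be a finite family of totally singular subspaces of $E$, not
necessarily distinct. Let subsets $S_{ij}=S_{ji}\subseteq\Q_0(L_i\cap L_j)$
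be given, with $0\notin S_{ii}$. The graph $\Gamma$ has vertices $(i,f)$
with $f\in\Q_0(L_i)$, and its \emph{polarity transform} $\Gamma^\kappa$
has vertices $(i,f)$ with $f\in\Q_\kappa(L_i)$. In both graphs,
$$(i,f)\sim(j,h)\iff (f+h)|_{L_i\cap L_j}\in S_{ij}.$$
\end{definition}

The name refers to the polarity of the quadric $\kappa(w,w)=0$, which is
allowed to be degenerate. In the examples, sets $S_{ij}$ that are not
mentioned are empty.

Put $\chi(t)=(-1)^{\Tr t}$, where $\Tr:\F_q\to\F_2$ is the trace. Let
$\CC^E$ have the orthonormal basis $(\delta_z)_{z\in E}$. The \emph{Pauli
operators} are the unitary operators defined by
$T(w)\delta_z=\chi(\kappa(w,z))\,\delta_{z+w}$ for $w\in E$. They satisfy
\begin{equation}\label{pauli}
T(w)T(w')=\chi(\kappa(w,w'))\,T(w+w').
\end{equation}

\begin{theorem}\label{main}
The graphs $\Gamma$ and $\Gamma^\kappa$ are quantum isomorphic.
\end{theorem}

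\begin{proof}
Let $c\in\Q_\kappa(L_i)$. By~\eqref{pauli}, $w\mapsto\chi(c(w))T(w)$ is a
unitary representation of the additive group of $L_i$. Denote by
$\Pi^i_c$ the orthogonal projection onto its fixed space. Then
\begin{equation}\label{eigen}
T(w)\Pi^i_c=\Pi^i_cT(w)=\chi(c(w))\,\Pi^i_c\quad\text{for } w\in L_i.
\end{equation}
As $\ell$ runs through the linear forms on $L_i$, the function
$\chi\circ\ell^2=\chi\circ\ell$ runs once through the characters
of~$L_i$. Hence the $\Pi^i_{c+\ell^2}$ are the projections onto the
isotypic components of this representation, and their sum is~$I$.

For a vertex $x=(i,f)$ of $\Gamma$ and a vertex $y=(i',f')$ of
$\Gamma^\kappa$, put $P_{xy}=\Pi^i_{f+f'}$ if $i=i'$, and $P_{xy}=0$
otherwise. If one of $f$, $f'$ is fixed and the other varies, then $f+f'$
runs through $\Q_\kappa(L_i)$. This proves~(a).

Now let $P_{xy}P_{x'y'}\neq 0$. Then $x=(i,f)$, $y=(i,f')$, $x'=(j,h)$,
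$y'=(j,h')$, and $\Pi^i_c\Pi^j_e\neq 0$ for $c=f+f'$, $e=h+h'$. For
$w\in L_i\cap L_j$, evaluating $\Pi^i_cT(w)\Pi^j_e$ in two ways
by~\eqref{eigen} gives $\chi(c(w)+e(w))=1$. On $L_i\cap L_j$, the form
$c+e$ is the square of a linear form~$\ell$. The character
$\chi\circ\ell$ is trivial, so $\ell=0$. Therefore $f+h$ and $f'+h'$ agree
on $L_i\cap L_j$, and (b) follows.
\end{proof}

\section{Families of quantum isomorphic graphs}\label{sec3}

The \emph{alternating forms graph} $\Alt_n(q)$ has the alternating
bilinear forms on $\F_q^n$ as vertices. Two forms are adjacent if their
difference has rank~$2$. For $n\ge4$ the graph is primitive and
distance-transitive of diameter $\lfloor n/2\rfloor$, see
\cite[Section~9.5]{BCN89}.

The rank of a quadratic form $f$ with polar form $b$ is the codimension
of the subspace $\{x\in\rad b\mid f(x)=0\}$. The \emph{quadratic forms
graph} $\Quad_m(q)$ has the quadratic forms on $\F_q^m$ as vertices, two
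forms being adjacent if their difference has rank $1$ or~$2$. It has the
parameters of $\Alt_{m+1}(q)$, but for $m\ge4$ it is not
distance-transitive; see \cite{YE85} and \cite[Section~9.6]{BCN89}.

In the next two proofs we take $V=\F_q^{n-1}$ and
\begin{equation}\label{hyperbolic}
E=V\oplus V^*,\qquad \kappa((x,\alpha),(y,\beta))=\beta(x).
\end{equation}

\begin{theorem}\label{forms}
For even $q$ and $n\ge5$, the graphs $\Alt_n(q)$ and $\Quad_{n-1}(q)$ are
quantum isomorphic and not isomorphic.
\end{theorem}

\begin{proof}
Only the first graph is distance-transitive, so they are not isomorphic.
For an alternating form $b$ on~$V$, the subspace
$$L_b=\{(x,b(x,\cdot))\mid x\in V\}$$
is totally singular. Identify it with $V$ by the first coordinate. Then
$\kappa$ restricts to $b$, and $L_b\cap L_{b'}$ becomes $\rad(b+b')$. Put
$S_{bb}=\Q_0(L_b)\setminus\{0\}$, and $S_{bb'}=\{0\}$ if $\rk(b+b')=2$.

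The vertices of $\Gamma$ are the pairs $(b,\ell^2)$ with $\ell\in V^*$.
They correspond to the alternating $n\times n$ matrices
$$\begin{bmatrix} b&\ell^t\\ \ell&0\end{bmatrix}.$$
Such a matrix has rank $\rk b$ if $\ell$ vanishes on $\rad b$, and rank
$\rk b+2$ otherwise. Its rank is therefore $2$ if and only if either
$b=0$ and $\ell\neq0$, or $\rk b=2$ and $\ell$ vanishes on $\rad b$.
Applying this to the difference of two vertices gives
$\Gamma\cong\Alt_n(q)$.

The vertices of $\Gamma^\kappa$ are the pairs $(b,f)$, where $f$ is any
quadratic form on~$V$ and $b$ is its polar form. The rank of $f$ is
$\rk b$ if $f$ vanishes on $\rad b$, and $\rk b+1$ otherwise. It is
therefore $1$ or $2$ if and only if either $b=0$ and $f\neq0$, or
$\rk b=2$ and $f$ vanishes on $\rad b$. Hence
$\Gamma^\kappa\cong\Quad_{n-1}(q)$, and Theorem~\ref{main} applies.
\end{proof}

Both graphs are Cayley graphs, so the questions from the Introduction
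have the following answer.

\begin{corollary}\label{answer}
For every $d\ge2$ there are infinitely many pairs of primitive
distance-regular graphs of diameter $d$ that are quantum isomorphic and
not isomorphic. Both graphs of a pair can be taken to be Cayley graphs of
the same elementary abelian $2$-group.
\end{corollary}

The \emph{dual polar graph} $D_n(q)$ has as vertices the maximal totally
singular subspaces, or \emph{generators}, of a hyperbolic quadratic space
of dimension~$2n$. Two generators are adjacent if they meet in dimension
$n-1$. The graph is bipartite and distance-transitive of diameter~$n$.
Its halved graph $\frac12D_n(q)$ is distance-transitive of diameter
$\lfloor n/2\rfloor$.

For every generator $M$ of the space~\eqref{hyperbolic}, take two indices
$M$ and $M^\circ$, with $L_M=M$ and $L_{M^\circ}=0$. Put
$S_{MM^\circ}=\{0\}$, and $S_{MN}=S_{M^\circ N^\circ}=\{0\}$ if $M$ and
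$N$ are adjacent in $D_{n-1}(q)$. After linear forms are identified with
their squares, $\Gamma$ and $\Gamma^\kappa$ are precisely the graphs
denoted by $\Lambda_n(q)$ and $\widetilde D_n(q)$ in
\cite[Section~3]{QXGK26}. We use two results of that paper.
By \cite[Theorem~3.1]{QXGK26}, $\Lambda_n(q)\cong D_n(q)$.
By \cite[Theorem~1.1]{QXGK26}, the graph $\widetilde D_n(q)$ for $n\ge3$
and its halved graph $\frac12\widetilde D_n(q)$ for $n\ge4$ have exactly
two vertex orbits.

\begin{theorem}\label{dualpolar}
For even $q$ and $n\ge3$, the graphs $D_n(q)$ and $\widetilde D_n(q)$ are
quantum isomorphic and not isomorphic. For $n\ge4$, the same holds for
their halved graphs.
\end{theorem}

\begin{proof}
In each pair exactly one graph is vertex-transitive. Theorem~\ref{main}
gives a quantum isomorphism $P$ from $D_n(q)$ to $\widetilde D_n(q)$. In
both graphs, one bipartite class consists of the vertices with indices
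$M$ and $N^\circ$, where $M$ runs through one bipartite class of
$D_{n-1}(q)$ and $N$ through the other. Since $P_{xy}=0$ for vertices
with different indices, the restriction of $P$ to these classes
satisfies~(a). By Lemma~\ref{transfer} it preserves distance two, so it
satisfies (b) for the halved graphs.
\end{proof}

Thus, for every diameter $d\ge2$, a distance-transitive graph can be
quantum isomorphic to a graph that is not even vertex-transitive.

The strongly regular members of these families live in spaces of bounded
dimension. We now transform polar spaces of arbitrary rank. Let
$V=\F_q^n$, $n\ge4$, with basis $e_1,\ldots,e_n$. The \emph{polar graph}
$O^+_{2n}(q)$ has as vertices the points $\langle(u,\xi)\rangle$ of the
projective space on $V\oplus V^*$ with $\xi(u)=0$. Distinct points are
adjacent if $\xi(u')+\xi'(u)=0$. This graph is strongly regular.

Let $E=\bigwedge^2V$, with coordinates $w_{ij}$, and put
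$$\kappa(w,w')=w_{12}w'_{34}+w_{13}w'_{24}+w_{14}w'_{23}.$$
By the Pl\"{u}cker relation, $\kappa(w,w)=0$ for all $w=u\wedge x$. As
indices take the points $\langle u\rangle$ and the hyperplanes $H$
of~$V$, with $L_{\langle u\rangle}=u\wedge V$ and $L_H=0$. We identify
$\langle(0,\xi)\rangle$ with the hyperplane $\ker\xi$. For $u\neq0$ we
identify $\langle(u,\xi)\rangle$ with $(\langle u\rangle,f)$, where
$f(u\wedge x)=\xi(x)^2$. Adjacency then takes the following form.
\begin{itemize}
\item Distinct hyperplanes are adjacent, and so are distinct vertices
with the same index $\langle u\rangle$.
\item $H\sim(\langle u\rangle,f)$ if and only if $u\in H$.
\item For $\langle u\rangle\neq\langle u'\rangle$, we have
$(\langle u\rangle,f)\sim(\langle u'\rangle,f')$ if and only if $f$ and
$f'$ agree on
$L_{\langle u\rangle}\cap L_{\langle u'\rangle}=\langle u\wedge u'\rangle$.
\end{itemize}
Hence $O^+_{2n}(q)$ is a graph $\Gamma$ as in
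Definition~\ref{transformation}. The same three rules describe its
transform $O^+_{2n}(q)^\kappa$.

\begin{theorem}\label{polar}
For even $q$ and $n\ge4$, the graphs $O^+_{2n}(q)$ and
$O^+_{2n}(q)^\kappa$ are strongly regular, quantum isomorphic and not
isomorphic.
\end{theorem}

\begin{proof}
By Theorem~\ref{main} and Lemma~\ref{transfer}, only the last claim needs
proof. For adjacent vertices $a$, $b$ of $O^+_{2n}(q)$, there is a vertex
$z\neq a,b$ that is equal or adjacent to every common neighbor of $a$
and~$b$. Indeed, any third point of the line $ab$ will do. In the
transform, choose adjacent vertices $a=(\langle e_1\rangle,f_1)$ and
$b=(\langle e_2\rangle,f_2)$, and suppose that such a vertex $z$ exists.

Let $R=\langle e_1,e_2\rangle$. For $x\in V\setminus R$ the vectors
$x\wedge e_1$ and $x\wedge e_2$ are independent, so some
$h_x\in\Q_\kappa(x\wedge V)$ satisfies
$h_x(x\wedge e_i)=f_i(x\wedge e_i)$ for $i=1,2$. Then
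$(\langle x\rangle,h_x)$ is a common neighbor of $a$ and~$b$. Since
$V\setminus R$ spans $V$, the vertex $z$ is not a hyperplane. All
hyperplanes through $R$ are common neighbors as well, so
$z=(\langle u\rangle,f)$ with $u=t_1e_1+t_2e_2$. Adjacency of $z$ and
$(\langle x\rangle,h_x)$ means that
\begin{equation}\label{third}
f(x\wedge u)=t_1^2f_1(x\wedge e_1)+t_2^2f_2(x\wedge e_2)
+t_1t_2\,\kappa(x\wedge e_1,x\wedge e_2).
\end{equation}
If $t_2=0$, the additive function $f+f_1$ vanishes on a spanning set of
$e_1\wedge V$, and $z=a$. Similarly, $t_1=0$ gives $z=b$. Hence
$t_1t_2\neq0$.

Add the equations~\eqref{third} for $x=e_3$, $e_4$ and $e_3+e_4$, and
write $e_{ij}=e_i\wedge e_j$. On the left we get
$\kappa(e_3\wedge u,e_4\wedge u)=t_1t_2$. On the right we get
$$t_1^2\kappa(e_{13},e_{14})+t_2^2\kappa(e_{23},e_{24})
+t_1t_2\big(\kappa(e_{13},e_{24})+\kappa(e_{14},e_{23})\big)=0,$$
a contradiction.
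\end{proof}

All of these constructions need characteristic two. The graphs
$\Alt_n(q)$ and $\Quad_{n-1}(q)$ have equal parameters for odd $q$ too,
and we do not know whether they are then quantum isomorphic.

\section{Graphs from difference sets}\label{sec4}

Over $\F_2$ the incidence can be changed much more freely. Let
$V=\F_2^m$, $m\ge2$, with the usual dot product, and let $g:V\to\F_2$ be
any function with $g(0)=0$. Define a graph $\Gamma_g$ on $V\times V$ by
$$(u,\xi)\sim(u',\xi')\iff (u+u')\cdot(\xi+\xi')+g(u+u')=1.$$
This is the Cayley graph of a difference set of Maiorana--McFarland
type~\cite{RM73}. It is a
\begin{equation}\label{hadamard}
SRG(4h^2,\,2h^2-h,\,h^2-h,\,h^2-h)
\end{equation}
with $h=2^{m-1}$. The graph $\Gamma_0$ is the complement of the affine
polar graph $VO^+_{2m}(2)$, whose quantum automorphism group is studied
in~\cite{SY25}. We encode $g$ in a polarity of a space of
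dimension~$2^m$.

\begin{theorem}\label{bent}
For every $g$, the graph $\Gamma_g$ is quantum isomorphic to $\Gamma_0$.
\end{theorem}

\begin{proof}
Order $V$ linearly, and let $E$ be the vector space over $\F_2$ with
basis $(e_z)_{z\in V}$. Define $\kappa(e_z,e_{z'})=g(z+z')$ for $z<z'$,
and $\kappa(e_z,e_{z'})=0$ otherwise. By~\eqref{pauli}, the operators
$T_z=T(e_z)$ satisfy $T_z^2=I$ and
$T_zT_{z'}=(-1)^{g(z+z')}T_{z'}T_z$. For $u,w\in V$, define unitary
operators on $\CC^E\otimes\CC^V$ by
$$R_u(\varphi\otimes\delta_z)=T_{u+z}\varphi\otimes\delta_z,\qquad
X_w(\varphi\otimes\delta_z)=\varphi\otimes\delta_{z+w}.$$
They satisfy
$$R_u^2=I,\qquad X_wR_u=R_{u+w}X_w,\qquad
R_uR_{u'}=(-1)^{g(u+u')}R_{u'}R_u.$$
For each $u$, the map $\rho_u(w)=R_uX_wR_u$ is a unitary representation
of~$V$, being conjugate to $w\mapsto X_w$. For $w=u+u'$ we have
\begin{equation}\label{sign}
\rho_u(w)=R_uR_{u'}X_w=(-1)^{g(w)}R_{u'}R_uX_w=(-1)^{g(w)}\rho_{u'}(w).
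\end{equation}

Let $\Pi^u_s$ be the projection onto the isotypic component of $\rho_u$
for the character $w\mapsto(-1)^{w\cdot s}$. For $x=(u,\xi)$ in
$\Gamma_0$ and $y=(u,\eta)$ in $\Gamma_g$, put
$P_{xy}=\Pi^u_{\xi+\eta}$. If the first coordinates differ, put
$P_{xy}=0$. Condition~(a) holds because $\sum_s\Pi^u_s=I$.

Suppose that $\Pi^u_{\xi+\eta}\Pi^{u'}_{\xi'+\eta'}\neq0$, and let
$w=u+u'$. Inserting the two sides of~\eqref{sign} between these
projections gives $w\cdot(\xi+\eta)=g(w)+w\cdot(\xi'+\eta')$, that is,
$$w\cdot(\xi+\xi')=w\cdot(\eta+\eta')+g(w).$$
The left side decides adjacency in $\Gamma_0$ and the right side
in~$\Gamma_g$. This proves~(b).
\end{proof}

\begin{corollary}\label{many}
On $v=4^m$ vertices there are at least $2^{2^m-1-16m^3}$ strongly regular
graphs that are pairwise quantum isomorphic and pairwise non-isomorphic.
\end{corollary}

\begin{proof}
There are $2^{2^m-1}$ functions $g$. Fix one of the graphs and call
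it~$\Gamma$. It suffices to show that $\Gamma_g\cong\Gamma$ holds for at
most $2^{16m^3}$ functions.

By~\eqref{hadamard}, two rows of the adjacency matrix of $\Gamma$ differ
in exactly $v/2$ positions. They agree on $4m$ independent random
positions with probability $v^{-2}$. There are fewer than $v^2$ pairs of
rows, so some set of at most $4m$ positions separates all rows. An
automorphism is determined by its values on this set, and hence
$|\Aut\Gamma|\le v^{4m}=2^{8m^2}$.

Let $\phi:\Gamma_g\to\Gamma$ be an isomorphism. After a translation we
may assume $\phi(0)=0$. If $\tau_1,\ldots,\tau_{2m}$ are the translations
by the standard basis vectors of $V\times V$, then the
$\phi\tau_i\phi^{-1}$ are automorphisms of $\Gamma$. They determine
$\phi$, because the $\tau_i$ generate a transitive group, and $\phi$
determines $g$. This leaves at most $|\Aut\Gamma|^{2m}\le2^{16m^3}$
possibilities.
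\end{proof}

\section{A table of examples and a non-existence theorem}\label{sec5}

Table~\ref{table} lists the families. The smallest strongly regular pairs
given by Section~\ref{sec3} have parameters $(135,70,37,35)$,
$(527,270,141,135)$ and $(1024,155,42,20)$.

\begin{table}[h]
\small
\renewcommand{\arraystretch}{1.5}
\begin{tabular}{|l l c c l|}
\hline
Graph & Mate & Vertices & Diameter & Reference\\
\hline
$\Alt_n(q)$, $n\ge5$ & $\Quad_{n-1}(q)$ & $q^{n(n-1)/2}$ &
$\lfloor n/2\rfloor$ & Thm.~\ref{forms}\\
$D_n(q)$, $n\ge3$ & $\widetilde D_n(q)$ & $\prod_{i=0}^{n-1}(q^i+1)$ &
$n$ & Thm.~\ref{dualpolar}\\
$\frac12D_n(q)$, $n\ge4$ & $\frac12\widetilde D_n(q)$ &
$\prod_{i=1}^{n-1}(q^i+1)$ & $\lfloor n/2\rfloor$ & Thm.~\ref{dualpolar}\\
$O^+_{2n}(q)$, $n\ge4$ & $O^+_{2n}(q)^\kappa$ &
$\frac{(q^n-1)(q^{n-1}+1)}{q-1}$ & $2$ & Thm.~\ref{polar}\\
$\Gamma_0$, $m\ge17$ & most $\Gamma_g$ & $4^m$ & $2$ & Cor.~\ref{many}\\
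\hline
\end{tabular}
\vskip 3mm
\caption{Non-isomorphic, quantum isomorphic distance-regular graphs
($q$ even).}\label{table}
\end{table}

A strongly regular graph is \emph{triply regular} if the number of common
neighbors of three distinct vertices depends only on the number of edges
among them. Such graphs were studied in~\cite{CGS78} and, as a source of
spin models, in~\cite{FJ92}. They matter here because the method of Chan
and Martin~\cite{CM24} requires a strong form of triple regularity.
Triply regular graphs with parameters~\eqref{hadamard} that are not of
rank~$3$ were found by Brouwer, Ivanov and Klin~\cite{BIK89}. Applying
\cite{CM24} to them should be another route to infinitely many strongly
regular pairs, in the weaker sense of quantum isomorphism.

We call~\eqref{hadamard} \emph{Hadamard parameters}, and allow $h$ to be
any integer with $|h|\ge2$. If $A$ is the adjacency matrix of a graph
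with these parameters and $J$ is the all-one matrix, then $W=J-2A$ is
symmetric, has diagonal entries $1$, and satisfies
\begin{equation}\label{W}
W^2=4h^2I,\qquad WJ=2hJ.
\end{equation}
Such graphs exist whenever $2h\ge4$ is the order of a Hadamard matrix, see
\cite[Section~8.1]{BvM22}. We determine when they can be triply regular.
For vertices $a,b,c$ put
$$Y(a,b,c)=\sum_xW_{xa}W_{xb}W_{xc},\qquad
\Delta(a,b,c)=W_{ab}W_{bc}W_{ca}.$$
If $a,b,c$ are distinct and have $N$ common neighbors, then
$Y(a,b,c)=v-6k+12\lambda-8N$. Thus the graph is triply regular if and
only if the value of $Y$ on distinct vertices depends only on the number
of edges among them. In particular, the \emph{star-triangle relation}
$Y=2h\Delta$ implies triple regularity.

\begin{proposition}\label{triply}
The graphs $\Gamma_g$ are triply regular.
\end{proposition}

\begin{proof}
Take three vertices $(u_i,\xi_i)$ and write $x=(u,\xi)$ in the definition
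of~$Y$. The sum over $\xi$ vanishes unless $u=u_1+u_2+u_3$. Hence
$Y=2^m(-1)^e$, where, with indices modulo $3$,
$$e=\sum_i\big((u_{i+1}+u_{i+2})\cdot\xi_i+g(u_{i+1}+u_{i+2})\big).$$
This equals $\sum_{i<j}\big((u_i+u_j)\cdot(\xi_i+\xi_j)+g(u_i+u_j)\big)$,
so $Y=2^m\Delta$.
\end{proof}

The next lemma is a case of the correspondence in~\cite{FJ92}. We give a
direct proof.

\begin{lemma}\label{star}
A triply regular graph with parameters~\eqref{hadamard} and $|h|\ge3$
satisfies $Y=2h\Delta$.
\end{lemma}

\begin{proof}
Put $Z=Y-2h\Delta$. By~\eqref{W}, $Z$ vanishes if two arguments coincide.
Let $z_i$ be its value on three distinct vertices spanning $i$ edges. Fix
$a\neq b$. From~\eqref{W} we get
\begin{gather*}
\sum_cY=\sum_c2h\Delta=0,\qquad
\sum_cYW_{ac}=\sum_c2h\Delta W_{ac}=4h^2W_{ab},\\
\sum_cY^2=\sum_c(2h\Delta)^2=16h^4.
\end{gather*}
Consequently,
\begin{equation}\label{sums}
\sum_cZ=\sum_cZW_{ac}=0,\qquad \sum_cZ^2=-4h\sum_cZ\Delta.
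\end{equation}
Divide the vertices $c\neq a,b$ into those adjacent to both $a$ and $b$,
to $a$ only, to $b$ only, and to neither. The sizes of the four classes
are
$$h^2-h,\ \ h^2-1,\ \ h^2-1,\ \ h^2+h\qquad\text{if } a\sim b,$$
$$h^2-h,\ \ h^2,\ \ h^2,\ \ h^2+h-2\qquad\text{if } a\not\sim b,$$
and all of them are positive. The two middle classes have equal sums
of~$Z$. By the linear equations in~\eqref{sums}, the four sums therefore
have the form $s,-s,-s,s$. Using this for an edge and for a non-edge, we
find that
$$z_0=-\frac{h^2t}{h+2},\quad z_1=(h-1)t,\quad z_2=-ht,\quad z_3=(h+1)t$$
for some number $t$.

Suppose that $t\neq0$, so that $s\neq0$ in both cases. For an edge, the
last equation in~\eqref{sums} reads $s(z_3-2z_2+z_1)=16hs$, and gives
$t=4$. For a non-edge it reads $s(z_2-2z_1+z_0)=-16hs$. With $t=4$ this
becomes
$$3h-2+\frac{h^2}{h+2}=4h,$$
or $h^2=(h+2)^2$. Then $h=-1$, a contradiction. Hence $t=0$ and $Z=0$.
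\end{proof}

\begin{theorem}\label{power}
Let $|h|\ge2$. A triply regular graph with parameters~\eqref{hadamard}
exists if and only if $|h|$ is a power of $2$.
\end{theorem}

\begin{proof}
Existence is classical. Let $Q$ be a non-degenerate quadratic form on
$\F_2^{2m}$, and join $x$ and $y$ if $Q(x+y)=1$. The graph has
parameters~\eqref{hadamard} with $2h=\sum_x(-1)^{Q(x)}=\pm2^m$, and both
signs occur. The relation $Y=2h\Delta$ follows from the identity
\begin{multline*}
Q(x+a)+Q(x+b)+Q(x+c)\\ =Q(x+a+b+c)+Q(a+b)+Q(b+c)+Q(c+a).
\end{multline*}

Conversely, let a triply regular graph with vertex set $\Omega$ be given,
and suppose that an odd prime $p=2r+1$ divides $h$. Then $|h|\ge3$. Put
$U=W/(2h)$, and for $a\in\Omega$ let $D_a$ be the diagonal matrix with
entries $W_{ax}$. By~\eqref{W} and Lemma~\ref{star},
\begin{equation}\label{braid}
U^2=D_a^2=I,\qquad UD_aU=D_aUD_a.
\end{equation}
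We use the braid group representation that Jones~\cite{VJ89} attaches to
a spin model. Fix $x_0\in\Omega$, and consider the rational vector space
with the tuples $(x_1,\ldots,x_r)\in\Omega^r$ as a basis. For
$1\le i\le r$, let $\sigma_{2i-1}$ multiply each tuple by
$W_{x_{i-1}x_i}$, and let $\sigma_{2i}$ act as $U$ on the $i$-th
coordinate. The operators $\sigma_j$ and $\sigma_l$ commute if
$|j-l|\ge2$. By~\eqref{braid}, $\sigma_j^2=I$ and
$\sigma_j\sigma_{j+1}\sigma_j=\sigma_{j+1}\sigma_j\sigma_{j+1}$. Hence
$(j,\,j+1)\mapsto\sigma_j$ defines a representation of the symmetric
group $S_p$.

A product of all $p-1$ adjacent transpositions, in any order, is a
$p$-cycle. Thus
$$C=(\sigma_1\sigma_3\cdots\sigma_{2r-1})(\sigma_2\sigma_4\cdots\sigma_{2r})$$
satisfies $C^p=I$. The first factor is diagonal. The second is
$U^{\otimes r}$, and all its diagonal entries are $(2h)^{-r}$. The row
sums of $W$ are $2h$, so
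$$\operatorname{tr}C=(2h)^{-r}\sum_{x_1,\ldots,x_r}
W_{x_0x_1}W_{x_1x_2}\cdots W_{x_{r-1}x_r}=1.$$
Since $C$ is rational, all primitive $p$-th roots of unity have the same
multiplicity $\beta$ as eigenvalues of $C$. If $\alpha$ is the
multiplicity of~$1$, then $\alpha-\beta=1$ and
$\alpha+(p-1)\beta=(4h^2)^r$. It follows that $(4h^2)^r\equiv1\pmod p$,
contrary to $p\mid h$.
\end{proof}

For instance, no $SRG(400,190,90,90)$ is triply regular. Graphs with
these parameters exist, and the parameters $(190,90,45,40)$ that the
local graphs would have pass the integrality conditions. The obstruction
comes from the prime $p=5$. On the other hand, by Corollary~\ref{many} and
Proposition~\ref{triply}, the orders $v=4^m$ admit
$2^{(1-o(1))\sqrt v}$ triply regular graphs in a single quantum
isomorphism class.

\end{document}
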